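\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{namedassumption}[1]
{\par\medskip\noindent\textbf{Assumption [#1].}\ }{\par\medskip}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\KL}{\operatorname{KL}}
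\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf 1}

\title{Invariant Measures as Posteriors:\\
Bayes' Rule When No Quasi-Likelihood Exists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A model that specifies only conditional means and covariances has an optimal
estimating function, the quasi-score. In general it has no quasi-likelihood,
because the quasi-score is not a gradient. We construct a posterior
distribution for every such model. It is the unique invariant probability
measure of a nonlinear Markov chain driven by antisymmetric comparisons of
parameter values. When the comparisons are log-likelihood ratios, the same
construction is Bayes' rule.

For an arbitrary parameter space and dependent observations with two moments,
the posterior gives confidence sets valid at all sample sizes simultaneously,
and it obeys an oracle inequality in which prior mass is the only measure of
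complexity. In regular models it satisfies the Bernstein--von Mises theorem
with the Godambe-optimal covariance, whatever other roots the quasi-score has.
Under uniform regularity it is exponentially localized, and its mean is
efficient with convergence of all moments, even if the observations have no
third moment.

Localization is an assumption in Yano's theory of invariant measures as
estimators. We show that it can fail for the diffusions of that theory, at
every positive temperature and for every drift, in a Gaussian model whose
quasi-score has a single, consistent root.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider random vectors $Y_1,Y_2,\dots$ adapted to a filtration $(\cF_i)$, and
write $\E_{i-1}$ and $\Cov_{i-1}$ for moments conditional on $\cF_{i-1}$.
Suppose that all we know is
\begin{equation}
 \E_{i-1}Y_i=m_i(\theta_0),\qquad \Cov_{i-1}Y_i\preceq\Sigma_i(\theta_0),
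 \label{eq:model}
\end{equation}
where $m_i$ and $\Sigma_i$ are given functions of the parameter
$\theta\in\Theta$ and of the past. With equality in the second relation, this
is the model of Wedderburn~\cite{Wedderburn} and McCullagh~\cite{McCullagh}.
It also underlies generalized estimating equations~\cite{LiangZeger} and
martingale estimating functions for diffusions~\cite{BibbySorensen}. If
$\Theta\subset\R^p$ and $\dot m_i$ is the Jacobian of $m_i$, the quasi-score
\begin{equation}
 U_n(\theta):=\sum_{i=1}^n\dot m_i(\theta)\T\Sigma_i(\theta)^{-1}
 \{Y_i-m_i(\theta)\}
 \label{eq:score}
\end{equation}
is then optimal among martingale estimating functions linear in the
$Y_i$~\cite{GodambeHeyde}.

For scalar responses whose variance is a function of the mean, $U_n$ is the
gradient of a log quasi-likelihood, which can be used in Bayes'
formula~\cite{ARD}. For correlated responses $U_n$ is typically not a gradient.
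Li and McCullagh~\cite{LiMcCullagh} identified three things that are then
missing: a way to tell good roots from bad ones, satisfactory confidence
limits, and a Bayesian interpretation.

Yano~\cite{Yano} proposed a way of working without a potential. Given a rate
$a_n$, a random one-form $\Psi_n$ such as $-a_n^2U_n$, and its information
metric $g$, he takes an invariant probability measure of the reflected
diffusion with generator
\begin{equation}
 \mathcal L_n=\frac\tau2\Delta_g
 +\frac12\bigl(-a_n^{-2}g^{-1}\Psi_n+V\bigr),
 \label{eq:diffusion}
\end{equation}
where $\tau$ is a temperature and $V$ a vector field. He derives second-order
expansions and bias corrections for the resulting estimators. These rest on his
Assumption~[A2], which asks that the invariant measure $\mu_n$ satisfy, for some
$\kappa\in(0,1)$ and every $L>0$,
\begin{equation}
 \E\,\mu_n\{\theta:|\theta-\theta_0|\ge a_n^\kappa\}=O(a_n^L).
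 \label{eq:A2}
\end{equation}
Thus it is assumed that the process finds the true parameter. We show in
Section~\ref{sec:failure} that it need not, even when $U_n$ has only one root.
The drift at a point far from $\theta_0$ compares that point only with its
neighbors, and such local comparisons can lead away from $\theta_0$.

This suggests comparing all pairs of parameter values. Let
$R(\theta,\eta)=-R(\eta,\theta)$ measure the evidence for $\theta$ against
$\eta$, and let $\pi$ be a prior. We define the posterior by the equation
\begin{equation}
 \mu(\dd\theta)\ \propto\
 \exp\Bigl\{\int R(\theta,\eta)\,\mu(\dd\eta)\Bigr\}\,\pi(\dd\theta).
 \label{eq:rule}
\end{equation}
For bounded $R$ it has exactly one solution, which is the invariant law of a
geometrically convergent nonlinear Markov chain. If
$R(\theta,\eta)=\ell(\theta)-\ell(\eta)$ for a log likelihood $\ell$, then
\eqref{eq:rule} is Bayes' rule. For the model \eqref{eq:model} we give an
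explicit kernel $R_n$ whose derivative on the diagonal is $U_n$. The
corresponding solution $\mu_n$ has the following properties.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item \emph{Confidence.} Under \eqref{eq:model} alone, the sets
$\{\dd\mu_n/\dd\pi>\alpha\}$ contain $\theta_0$ for all $n$ simultaneously with
probability at least $1-\alpha$. This is the guarantee of an ordinary posterior
in a fully specified model, with the same constant
(Theorem~\ref{thm:finite}).
\item \emph{Localization.} For every parameter space and every law of the data,
$\mu_n$ obeys an oracle inequality governed by prior mass. No entropy,
compactness or smoothness condition is used
(Theorem~\ref{thm:finite} and Corollary~\ref{cor:contraction}).
\item \emph{Efficiency.} In regular models, ergodic or not, $\mu_n$ satisfies
the Bernstein--von Mises theorem with the inverse Godambe information as
covariance (Theorem~\ref{thm:bvm}). Under uniform regularity it satisfies
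\eqref{eq:A2}, and all moments of its normalized mean converge
(Theorem~\ref{thm:moments}).
\end{enumerate}
One measure therefore meets the three needs listed by Li and McCullagh, with no
loss of efficiency relative to the quasi-score.

We now describe earlier work. Li and McCullagh~\cite{LiMcCullagh} project the
score onto a class of estimating functions that are gradients, which in general
changes the estimating function. The idea of replacing the missing
log-likelihood ratio by an antisymmetric function of two parameter values is due
to Li~\cite{Li93}, who also showed that its minimax point identifies the
consistent root~\cite{Li96}; see the survey~\cite{SWY}. A consistent and
efficient point estimator can also be had by a Newton step from a consistent
pilot. These methods do not produce a posterior with finite-sample guarantees.
One may instead exponentiate a quadratic form in the estimating
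function~\cite{CH,FDK}. Such a form vanishes at every root, and the Gaussian
limit is obtained when the limiting root is unique.

Posteriors built from robust pairwise comparisons appear in Audibert and
Catoni~\cite{AC}, Baraud and Birg\'e~\cite{BB}, Baraud~\cite{Baraud}, and Khribch
and Alquier~\cite{KA}. These works treat independent observations and start from
a loss function or a family of distributions. Our oracle inequality uses their
method of combining an exponential moment bound with the variational formula for
entropy, and the truncation function is Catoni's~\cite{Catoni}. Equation
\eqref{eq:rule} describes the equilibrium of an entropy-regularized symmetric
zero-sum game. The objective of that game is used in~\cite{KA} to compute
variational approximations, and our chain is a discrete-time form of the
best-response flow studied in~\cite{LMS}. For confidence sequences based on the
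prior--posterior ratio of a true likelihood see~\cite{WR}, and for Catoni-type
confidence sequences for a mean see~\cite{WangRamdas}. What is new here is the
kernel for \eqref{eq:model}, and the proof that a single measure built from it
has properties (1)--(3).

Section~\ref{sec:setup} defines the kernel and the posterior, and
Section~\ref{sec:assumptions} collects the assumptions. The main results are in
Section~\ref{sec:main} and the counterexample is in Section~\ref{sec:failure}.
Sections~\ref{sec:proof-finite}--\ref{sec:proof-rest} contain the proofs.

\section{Statistical Setup}
\label{sec:setup}

\subsection{Model and notation}

Let $(\Omega,\cF,(\cF_i)_{i\ge0},P)$ be a filtered probability space and let
$Y_i\in\R^{d_i}$ be $\cF_i$-measurable. Covariates for the $i$th observation
belong to $\cF_{i-1}$. Let $P_i$ be a regular conditional law of $Y_i$ given
$\cF_{i-1}$; conditional moments are computed from $P_i$. The parameter space
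$\Theta$ is any measurable space, with a probability measure $\pi$. The vectors
$m_i(\theta)$ and the positive-definite matrices $\Sigma_i(\theta)$ are
\emph{predictable}, that is, jointly measurable with respect to $\cF_{i-1}$ and
$\theta$. We call $\theta_0$ \emph{compatible} if \eqref{eq:model} holds almost
surely for every $i$.

We write $|y|_A^2:=y\T Ay$. The symbol $\|\cdot\|$ denotes the operator norm of
a matrix and the total variation norm of a signed measure. A measure in an
argument of a function means integration in that argument; for example,
$R(\rho,\nu)=\iint R\,\dd\rho\,\dd\nu$. We use Pinsker's inequality
$\|\nu-\rho\|^2\le2\KL(\nu|\rho)$ and the Donsker--Varadhan inequality
\begin{equation}
 \rho(f)\le\KL(\rho|\pi)+\log\pi(e^f),\qquad f\text{ bounded}.
 \label{eq:DV}
\end{equation}
Positive constants $c,C$ may change from line to line.

\subsection{Pairwise evidence}

For $\theta,\eta\in\Theta$, put
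\[
 \delta_i:=m_i(\theta)-m_i(\eta),\qquad
 \bar m_i:=\frac{m_i(\theta)+m_i(\eta)}2,\qquad
 \bar\Sigma_i:=\frac{\Sigma_i(\theta)+\Sigma_i(\eta)}2,
\]
and
\[
 b_i:=\bar\Sigma_i^{-1}\delta_i,\qquad q_i:=\delta_i\T b_i,\qquad
 \lambda_i:=\frac{q_i}
 {\max\{|b_i|^2_{\Sigma_i(\theta)},|b_i|^2_{\Sigma_i(\eta)}\}+q_i^2/4},
\]
with $\lambda_i:=1$ if $\delta_i=0$. Define
\begin{equation}
 w_i:=\lambda_ib_i,\qquad x_i:=w_i\T(Y_i-\bar m_i),\qquad
 \Delta_i:=\lambda_iq_i,\qquad D_n:=\sum_{i=1}^n\Delta_i.
 \label{eq:x}
\end{equation}
All of these are functions of $(\theta,\eta)$. The statistic $x_i$ is a shrunken
Gaussian log-likelihood ratio. The quantity $D_n$ measures how well the model
separates $\theta$ from $\eta$; it lies between $4/9$ and $4$ times
$\sum_i\min(q_i,1)$, by Lemma~\ref{lem:elementary}.

Let $\phi$ be Catoni's function, the odd function with
$\phi(t)=-\log(1-t+t^2/2)$ on $[0,1]$ and $\phi(t)=\log2$ on $[1,\infty)$. Fix
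$K\ge0$ and set
\begin{equation}
 R_n(\theta,\eta):=\sum_{i=1}^n\phi(\beta_ix_i),\qquad
 \beta_i:=\begin{cases}1,&D_i(\theta,\eta)\le K,\\
 1/2,&D_i(\theta,\eta)>K.\end{cases}
 \label{eq:kernel}
\end{equation}
Since $x_i$ is antisymmetric and $\beta_i$ is symmetric, $R_n$ is antisymmetric,
and $|R_n|\le n$. The weight $\beta_i$ is predictable. If $K>0$, $m_i$ is
differentiable and $\Sigma_i$ is continuous, then
$\partial_\theta R_n(\theta,\eta)|_{\eta=\theta}=U_n(\theta)$.

The two values of $\beta_i$ serve different purposes. Full weight for close pairs
gives the correct posterior covariance. Half weight for separated pairs gives
contraction without entropy conditions. A rule based on a scalar criterion has to
use one learning rate for all pairs, whereas \eqref{eq:rule} does not.

\subsection{Markov chain and invariant probability measure}

Let $R$ be any measurable antisymmetric kernel with $|R|\le\bar R$, where
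$\bar R\ge1$. For a probability measure $\nu$, let $G\nu$ be the probability
measure proportional to $e^{R(\theta,\nu)}\pi(\dd\theta)$. Put
$s:=1/(2\bar R^2)$. Consider the nonlinear Markov chain that, at step $k$, stays
in place with probability $1-s$ and otherwise jumps to a draw from $G\nu_k$, where
$\nu_k$ is its current law:
\begin{equation}
 \nu_{k+1}=(1-s)\nu_k+sG\nu_k .
 \label{eq:chain}
\end{equation}
Its invariant laws are the solutions of \eqref{eq:rule}.

\begin{proposition}
\label{prop:equilibrium}
The chain \eqref{eq:chain} has a unique invariant law $\mu$. A version of
$\dd\mu/\dd\pi$ is
\begin{equation}
 h(\theta):=\exp\{R(\theta,\mu)+\KL(\mu|\pi)\}.
 \label{eq:density}
\end{equation}
If $\nu_0=\pi$, then $\KL(\nu_k|\mu)\le\bar R(1-s/2)^k$. For every $\nu$ with
$\KL(\nu|\pi)<\infty$ and every bounded measurable $f$,
\begin{equation}
 \KL(\nu|\mu)+\mu(f)\le
 \KL(\nu|\pi)+\log\int e^{R(\eta,\nu)+f(\eta)}\,\pi(\dd\eta).
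 \label{eq:master}
\end{equation}
\end{proposition}

We write $\mu_n$ and $h_n$ for the measure and the density \eqref{eq:density}
associated with $R_n$, and call $\mu_n$ the posterior. In applying
\eqref{eq:master} we take $\nu$ concentrated near $\theta_0$. The right side then
contains no comparison between two distant wrong parameter values. This is why
false roots and limit cycles of the quasi-score play no role below.

\section{Assumptions}
\label{sec:assumptions}

The finite-sample theory needs only a way of measuring how badly $\theta$ fits the
true law. Let $H^2(P,Q):=\int(\sqrt{\dd P}-\sqrt{\dd Q})^2\le2$.

\begin{definition}[Discrepancy]
\label{def:discrepancy}
A predictable family $e_i(\theta)\ge0$ is \emph{admissible} if, for each $i$ and
$\theta$, almost surely there is a law $Q$ on $\R^{d_i}$ with
\[
 \Cov_QY\preceq\tfrac32\Sigma_i(\theta),\qquad
 H^2(P_i,Q)+|\E_QY-m_i(\theta)|^2_{\Sigma_i(\theta)^{-1}}\le e_i(\theta).
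\]
A \emph{discrepancy} is a jointly measurable function $\cE_n$, bounded in
$\theta$, with $\cE_n\ge\sum_{i\le n}e_i$ for some admissible family. Its
\emph{complexity} is $\Gamma_n:=-\log\pi(e^{-\cE_n})$.
\end{definition}

The value $e_i=2$ is always admissible, as $Q$ may be the point mass at
$m_i(\theta)$. If $\theta_0$ is compatible, we may also take $Q=P_i$, which gives
the admissible family
\begin{equation}
 e_i(\theta)=\begin{cases}
 \min\{2,|m_i(\theta)-m_i(\theta_0)|^2_{\Sigma_i(\theta)^{-1}}\},
 &\Sigma_i(\theta_0)\preceq\frac32\Sigma_i(\theta),\\
 2,&\text{otherwise}.\end{cases}
 \label{eq:standard}
\end{equation}
Contaminating each $P_i$ with probability $\epsilon$ adds at most $2\epsilon$ to
$e_i$.

The first assumption says that the covariance is a uniformly continuous function
of the mean.

\begin{namedassumption}{V}
There is $\epsilon\in(0,1]$ such that $q_i(\theta,\eta)\le\epsilon$ implies
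$\Sigma_i(\eta)\preceq\frac32\Sigma_i(\theta)$.
\end{namedassumption}

For the asymptotic results, let $\Theta\subset\R^p$, let $a_n\downarrow0$, and
write $\theta_u:=\theta_0+a_nu$ and $\B_M:=\{u:|u|\le M\}$. Given predictable
matrices $\dot m_i$, and with $\Sigma_{i0}:=\Sigma_i(\theta_0)$, put
\begin{gather*}
 \xi_i:=\Sigma_{i0}^{-1/2}\{Y_i-m_i(\theta_0)\},\qquad
 F_i:=a_n\Sigma_{i0}^{-1/2}\dot m_i,\qquad z_i:=F_i\T\xi_i,\\
 \tilde m_i(u):=\Sigma_{i0}^{-1/2}\{m_i(\theta_u)-m_i(\theta_0)\},\qquad
 \tilde\Sigma_i(u):=\Sigma_{i0}^{-1/2}\Sigma_i(\theta_u)\Sigma_{i0}^{-1/2}.
\end{gather*}
The normalized quasi-score and information are $Z_n:=\sum_{i\le n}z_i$ and
$g_n:=\sum_{i\le n}F_i\T F_i$.

\begin{namedassumption}{R}
The point $\theta_0$ is compatible and interior to $\Theta$. Near $\theta_0$ the
prior has a continuous positive Lebesgue density. The threshold $K=K_n$ tends to
infinity, and there is $M_n\to\infty$ with $a_nM_n\to0$ such that the following
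hold.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item $\|g_n\|+\|g_n^{-1}\|=O_P(1)$.
\item There is $\rho_n=o_P(1)$ such that, for all $u\in\B_{M_n}$,
\begin{gather*}
 \max_{i\le n}\bigl\{|\tilde m_i(u)|+\|\tilde\Sigma_i(u)-\Id\|\bigr\}\le\rho_n,
 \qquad\sum_{i\le n}|\tilde m_i(u)-F_iu|^2\le\rho_n^2|u|^2,\\
 \sum_{i\le n}\E_{i-1}\bigl[|z_i|^2\min(1,M_n|z_i|)\bigr]\le\rho_n .
\end{gather*}
\item There are numbers $\underline D_n$ with
$\underline D_n/\{K_n+\log(1/a_n)\}\to\infty$ such that, with probability tending
to one, $D_n(\theta,\theta_0)\ge\underline D_n$ whenever
$|\theta-\theta_0|>a_nM_n$.
\end{enumerate}
\end{namedassumption}

Condition (R2) consists of differentiability at $\theta_0$ and a Lindeberg
condition. Condition (R3) is identification by the mean function. None of the
conditions restricts the quasi-score away from $\theta_0$.

\begin{namedassumption}{U}
The set $\Theta\subset\R^p$ is compact and convex, $\theta_0$ is compatible and
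interior, and $\pi$ has a continuous positive density. Also $d_i=d$,
$a_n=n^{-1/2}$, $K_n\to\infty$ and $K_n=O(\log n)$. Uniformly in $i$ and in the
sample point:
\begin{enumerate}[label=(U\arabic*),leftmargin=*]
\item the Jacobians $\dot m_i(\theta)$ are bounded and equicontinuous, and the
$\Sigma_i(\theta)$ are equicontinuous with eigenvalues in $[1/C,C]$;
\item $\E_{i-1}[|\xi_i|^2\one\{|\xi_i|>t\}]\to0$ as $t\to\infty$.
\end{enumerate}
Finally, there are $c>0$ and events $\Omega_n$, with $P(\Omega_n^c)=O(n^{-L})$ for
every $L$, on which
\begin{equation}
 \sum_{i\le n}|m_i(\theta)-m_i(\theta_0)|^2\ge cn|\theta-\theta_0|^2
 \qquad\text{for all }\theta\in\Theta .
 \label{eq:ident}
\end{equation}
\end{namedassumption}

For i.i.d.\ observations, (U1), (U2) and \eqref{eq:ident} hold with
$\Omega_n=\Omega$ as soon as $m$ is an injective $C^1$ immersion and $\Sigma$ is
continuous.

\section{Confidence, Localization and Efficiency}
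\label{sec:main}

\subsection{Finite-sample results}

Put $c_0:=1/64$.

\begin{theorem}
\label{thm:finite}
Let $\Theta$, $\pi$ and $K\ge0$ be arbitrary.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\theta_0$ is compatible, then for every $\alpha\in(0,1)$,
\[
 P\{h_n(\theta_0)>\alpha\text{ for all }n\ge1\}\ge1-\alpha .
\]
\item Let $P$ be arbitrary, let $\cE_n$ be a discrepancy and let $t>0$. With
probability at least $1-2e^{-t}$, simultaneously for all probability measures
$\nu$,
\begin{equation}
 D_n(\mu_n,\nu)+\KL(\mu_n|\pi)\le C\{\nu(\cE_n)+\KL(\nu|\pi)+K+t\}.
 \label{eq:oracle}
\end{equation}
\item On the event in (ii), if $A\ge1$ satisfies
\begin{equation}
 \cE_n(\eta)\le A\{D_n(\eta,\theta)+\cE_n(\theta)\}
 \qquad\text{for all }\eta,\theta\in\Theta,
 \label{eq:triangle}
\end{equation}
then
\begin{equation}
 \log\int e^{c_0\cE_n/A}\,\dd\mu_n\le CA(\Gamma_n+K+t).
 \label{eq:exponential}
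\end{equation}
\end{enumerate}
The constant $C$ is absolute.
\end{theorem}

\begin{corollary}
\label{cor:contraction}
Suppose that $\theta_0$ is compatible and Assumption~[V] holds. For $t>0$, with
probability at least $1-2e^{-t}$, every $r>0$ with
$\pi\{D_n(\cdot,\theta_0)\le r\}\ge e^{-r}$ satisfies
\[
 \mu_n\bigl\{D_n(\cdot,\theta_0)>C(r+K+t)\bigr\}\le e^{-(r+K+t)},
\]
where $C$ depends only on the constant $\epsilon$ in [V].
\end{corollary}

This is the conclusion of the contraction theorem of Ghosal, Ghosh and van der
Vaart~\cite{GGV}, with $r$ in the role of $n\epsilon_n^2$. Here there is no
likelihood and no entropy condition, and the parameter may be infinite
dimensional.

\subsection{Asymptotic results}

\begin{theorem}
\label{thm:bvm}
Under Assumption~[R],
\[
 \bigl\|\mu_n-\mathrm N\bigl(\theta_0+a_ng_n^{-1}Z_n,\ a_n^2g_n^{-1}\bigr)\bigr\|
 \longrightarrow0\qquad\text{in probability}.
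\]
\end{theorem}

\begin{theorem}
\label{thm:moments}
Under Assumption~[U], Assumption~[R] holds with $\dot m_i=\dot m_i(\theta_0)$ and
$M_n=\log n$. Moreover:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item There are $c,C>0$ such that, for all large $n$ and all $r>0$ with
$nr^2\ge C\log n$,
\[
 \E\,\mu_n\{|\theta-\theta_0|\ge r\}\le3e^{-cnr^2}+P(\Omega_n^c).
\]
In particular, \eqref{eq:A2} holds for every $\kappa\in(0,1)$.
\item The variables $\int n|\theta-\theta_0|^2\,\dd\mu_n$ are bounded in $L^k(P)$
for every $k<\infty$.
\item Suppose also that $\Cov_{i-1}Y_i=\Sigma_i(\theta_0)$ and that $g_n$ tends in
probability to a constant matrix $g$. Then the posterior mean $\bar\theta_n$
satisfies
\[
 \E f\bigl(\sqrt n(\bar\theta_n-\theta_0)\bigr)\longrightarrow
 \int f\,\dd\mathrm N(0,g^{-1})
\]
for every continuous $f$ of at most polynomial growth.
\end{enumerate}
\end{theorem}

\subsection{Relation to existing results and examples}

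In the situation of Theorem~\ref{thm:moments}(iii), $g^{-1}$ is both the limiting
posterior covariance and the sampling covariance of the consistent root of $U_n$.
Equal-tailed credible intervals for linear functionals therefore have
asymptotically nominal coverage.

Parts (i) and (iii) of Theorem~\ref{thm:moments} are the kind of conclusion
delivered by the Ibragimov--Has'minskii theory and by Yoshida's quasi-likelihood
analysis~\cite{IH,Yoshida}. Those theories work with a scalar criterion. In
quasi-likelihood analysis, convergence of all moments is derived from bounds on all
moments of the score and its derivatives. Here no scalar criterion is given, and
uniformly integrable second moments suffice. By contrast, even the sample mean has
an infinite third moment when the observations do.

\begin{example}
Assumption~[R] allows random limiting information. Let
$Y_i=\theta_0Y_{i-1}+\varepsilon_i$, with $Y_0=0$, $\theta_0=1$ and i.i.d.\ errors
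of mean zero and variance one. Take $a_n=1/n$ and $M_n=K_n=\log n$. By Donsker's
theorem, $g_n=n^{-2}\sum Y_{i-1}^2$ has an almost surely positive weak limit and
$M_n\max_i|F_i|=o_P(1)$. This gives (R1) and (R2). With probability tending to one,
$D_n(\theta,1)\ge\frac49M_n^2g_n$ for all $|\theta-1|>a_nM_n$, so (R3) holds with
$\underline D_n=(\log n)^{3/2}$.
\end{example}

We note what is not proved. We do not derive the second-order expansions
of~\cite{Yano} for $\mu_n$. Each step of \eqref{eq:chain} requires sampling from a
Gibbs measure, and we make no claim about the cost of doing so. The absolute
constants in Theorem~\ref{thm:finite}(ii) and (iii) are not optimized.

\section{Failure of Localization for the Diffusion}
\label{sec:failure}

Let $\Theta:=\{\theta\in\R^2:|\theta|\le2\}$, let $J$ be the rotation by a right
angle, and put $j(\theta):=\theta+J\theta$. Define
\[
 m(\theta):=\begin{pmatrix}\theta\\|\theta|^2\end{pmatrix},\qquad
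 k(\theta):=\begin{pmatrix}-j(\theta)\\1-2|\theta|^2\end{pmatrix},\qquad
 \Sigma(\theta):=\dot m(\theta)\dot m(\theta)\T+k(\theta)k(\theta)\T .
\]
The $3\times3$ matrix $(\dot m,k)$ has determinant one, so $\Sigma$ is positive
definite. Let the $Y_i$ be i.i.d.\ $\mathrm N(m(\theta_0),\Sigma(\theta_0))$ with
$\theta_0=0$, and put $a_n=n^{-1/2}$ and $\Psi_n=-U_n/n$. With the uniform prior and
$K_n=\log n$, Assumption~[U] holds, so Theorem~\ref{thm:moments} applies to $\mu_n$.

\begin{proposition}
\label{prop:failure}
In this model $g=\Id$, and the local regularity condition [A1] of~\cite{Yano} holds.
With probability tending to one, $U_n$ has exactly one root in $\Theta$, and this
root is consistent. Nevertheless, for every $\tau>0$ and every smooth vector field
$V$, the invariant probability measure $\mu_n^{\mathrm{diff}}$ of the normally
reflected diffusion \eqref{eq:diffusion} satisfies
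\[
 P\bigl(\mu_n^{\mathrm{diff}}\{|\theta|\le1\}\le Ce^{-n/(8\tau)}\bigr)
 \longrightarrow1
\]
for an absolute constant $C$. In particular, it violates \eqref{eq:A2}.
\end{proposition}

\section{Proof of Theorem~\ref{thm:finite}}
\label{sec:proof-finite}

\subsection{The invariant measure}

\begin{proof}[Proof of Proposition~\ref{prop:equilibrium}]
Put $\Phi(\nu):=\log\int e^{R(\theta,\nu)}\pi(\dd\theta)$ and
$\mathcal J(\nu):=\KL(\nu|G\nu)$. Antisymmetry gives $R(\nu,\nu)=0$, so
\[
 \mathcal J(\nu)=\KL(\nu|\pi)+\Phi(\nu),\qquad\mathcal J(\pi)\le\bar R .
\]
Let $\nu':=(1-s)\nu+sG\nu$ and $f_\nu:=R(\cdot,G\nu)-R(\cdot,\nu)$. Then
\[
 |f_\nu|\le\bar R\|G\nu-\nu\|,\qquad
 (G\nu)(f_\nu)=-R(G\nu,\nu)=-\KL(G\nu|\pi)-\Phi(\nu).
\]
By Hoeffding's lemma and Pinsker's inequality,
\[
 \Phi(\nu')=\Phi(\nu)+\log(G\nu)(e^{sf_\nu})
 \le(1-s)\Phi(\nu)-s\KL(G\nu|\pi)+s^2\bar R^2\mathcal J(\nu).
\]
Convexity gives $\KL(\nu'|\pi)\le(1-s)\KL(\nu|\pi)+s\KL(G\nu|\pi)$. Adding the two
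bounds,
\[
 \mathcal J(\nu')\le(1-s+s^2\bar R^2)\mathcal J(\nu)=(1-s/2)\mathcal J(\nu).
\]
Thus $\mathcal J(\nu_k)\le\bar R(1-s/2)^k$ when $\nu_0=\pi$. The increments
$\|\nu_{k+1}-\nu_k\|\le s\{2\mathcal J(\nu_k)\}^{1/2}$ are summable, so $\nu_k$
converges in norm to some $\mu$. Since $G$ is norm continuous and
$\|G\nu_k-\nu_k\|\to0$, we have $G\mu=\mu$. Then $\mathcal J(\mu)=0$, that is,
$\Phi(\mu)=-\KL(\mu|\pi)$. This proves \eqref{eq:density}. The construction also
shows that $h$ is jointly measurable in the data and $\theta$ whenever $R$ is.

Integrating $\log h$ with respect to $\nu$ and using antisymmetry,
\begin{equation}
 \KL(\nu|\mu)=\KL(\nu|\pi)+R(\mu,\nu)-\KL(\mu|\pi).
 \label{eq:identity}
\end{equation}
Now \eqref{eq:DV}, applied to $\mu$ and $R(\cdot,\nu)+f$, gives \eqref{eq:master}.
For $f=0$ it reads $\KL(\nu|\mu)\le\mathcal J(\nu)$. This gives the rate of
convergence. It also gives uniqueness, because an invariant law $\nu$ has a bounded
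density and $\mathcal J(\nu)=0$.
\end{proof}

\subsection{Exponential moments of the kernel}

\begin{lemma}
\label{lem:elementary}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The function $\phi$ is $1$-Lipschitz, $|\phi|\le\log2$,
$e^{\phi(t)}\le1+t+t^2/2$, and $|\phi(t)-t|\le\min(|t|,|t|^3)$.
\item $w_i\T\delta_i=\Delta_i$, and
$|w_i|^2_{\Sigma_i(\vartheta)}+\Delta_i^2/4\le\Delta_i$ for
$\vartheta\in\{\theta,\eta\}$.
\item $\frac49\min(q_i,1)\le\Delta_i\le\min(q_i,4)$.
\item If $\Sigma_i(\theta)\preceq2\Sigma_i(\theta_0)$, then for every $\eta$,
\[
 \Delta_i(\eta,\theta_0)\le36\Delta_i(\eta,\theta)
 +16|m_i(\theta)-m_i(\theta_0)|^2_{\Sigma_i(\theta_0)^{-1}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $[0,1]$ we have $1-\phi'(t)=(t^2/2)/(1-t+t^2/2)\in[0,t^2]$. This gives the
Lipschitz bound and the last inequality. The exponential bound is an equality on
$[-1,0]$. On $[0,1]$ it follows from $(1+t+t^2/2)(1-t+t^2/2)=1+t^4/4$. For $|t|\ge1$
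use that $1+t+t^2/2$ is at least $1/2$, and at least $5/2$ if $t\ge1$.

(b) The first identity is the definition. For the second, the left side is at most
$\lambda_i^2$ times the denominator of $\lambda_i$, which equals $\lambda_iq_i$.

(c) The two numbers in the maximum defining $\lambda_i$ have average $q_i$. Hence
$q_i/(2+q_i/4)\le\Delta_i\le q_i/(1+q_i/4)$.

(d) We have $\bar\Sigma_i(\eta,\theta_0)^{-1}\preceq2\bar\Sigma_i(\eta,\theta)^{-1}$
and $\bar\Sigma_i(\eta,\theta_0)^{-1}\preceq2\Sigma_i(\theta_0)^{-1}$. Therefore
\[
 q_i(\eta,\theta_0)\le4q_i(\eta,\theta)
 +4|m_i(\theta)-m_i(\theta_0)|^2_{\Sigma_i(\theta_0)^{-1}},
\]
and (c) completes the proof.
\end{proof}

\begin{lemma}
\label{lem:mgf}
Let $\epsilon_0:=1/768$. There is an absolute constant $C_0$ such that, for every
discrepancy $\cE_n$, all $\eta,\theta\in\Theta$ and all $\gamma\in[1,1+\epsilon_0]$,
the variable
\[
 X^\gamma(\eta,\theta):=\gamma R_n(\eta,\theta)+c_0D_n(\eta,\theta)
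 -C_0\cE_n(\theta)-K
\]
satisfies $\E e^{X^\gamma(\eta,\theta)}\le1$.
\end{lemma}

\begin{proof}
Condition on $\cF_{i-1}$, drop the index $i$, and evaluate $x,w,\Delta,\beta$ at
$(\eta,\theta)$. Let $e=e_i(\theta)$ and $Q$ be as in
Definition~\ref{def:discrepancy}, and put $\zeta:=w\T\{\E_QY-m(\theta)\}$. By
Lemma~\ref{lem:elementary}, $\zeta^2\le\Delta e\le4e$ and
\[
 \E_Qx=-\frac\Delta2+\zeta,\qquad
 \E_Qx^2\le\frac32|w|^2_{\Sigma(\theta)}+\frac32\cdot\frac{\Delta^2}4+3\zeta^2
 \le\frac32\Delta+12e .
\]
Let $y:=e^{\phi(\beta x)}-1$. Then $|y|\le\min(1,2|x|)$ and
$y\le\beta x+\beta^2x^2/2$, so
\[
 \E_Qy\le\Bigl(-\frac\beta2+\frac{3\beta^2}4\Bigr)\Delta+\sqrt{\Delta e}+6e,
 \qquad\E_Qy^2\le6\Delta+48e .
\]
To pass from $Q$ to $P_i$, write
\[
 \dd P_i-\dd Q=(\sqrt{\dd P_i}-\sqrt{\dd Q})^2
 +2\sqrt{\dd Q}\,(\sqrt{\dd P_i}-\sqrt{\dd Q}).
\]
Since $|y|\le1$, the Cauchy--Schwarz inequality gives
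\[
 \E_{i-1}y\le\E_Qy+e+2(e\,\E_Qy^2)^{1/2},\qquad
 \E_{i-1}y^2\le2\E_Qy^2+2e\le12\Delta+98e .
\]
The coefficient $-\beta/2+3\beta^2/4$ equals $-1/16$ for $\beta=1/2$ and $1/4$ for
$\beta=1$. Using $C\sqrt{\Delta e}\le\Delta/32+8C^2e$, we obtain
\[
 \E_{i-1}y\le\Bigl(-\frac1{32}+\frac5{16}\one\{\beta=1\}\Bigr)\Delta+Ce .
\]
Convexity in $\gamma\in[1,2]$ gives $(1+y)^\gamma\le1+\gamma y+(\gamma-1)y^2$. As
$12\epsilon_0=1/64$, it follows that
\[
 \E_{i-1}e^{\gamma\phi(\beta_ix_i)}
 \le\exp\bigl\{(-c_0+\one\{\beta_i=1\})\Delta_i+C_0e_i(\theta)\bigr\}.
\]
The right side is predictable, so the product over $i\le n$ of
$e^{\gamma\phi(\beta_ix_i)}$ divided by it has expectation at most one. Finally,
$\sum_i\Delta_i\one\{\beta_i=1\}\le K$ by \eqref{eq:kernel}.
\end{proof}

\subsection{Confidence sets and oracle inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
(i) By compatibility and Lemma~\ref{lem:elementary}(b), the statistic
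$x_i(\eta,\theta_0)$ has conditional mean $-\Delta_i/2$ and conditional second moment
at most $\Delta_i$. Hence
\[
 \E_{i-1}e^{\phi(\beta_ix_i)}\le1-\beta_i(1-\beta_i)\Delta_i/2\le1 .
\]
Thus $S_n:=\int e^{R_n(\eta,\theta_0)}\pi(\dd\eta)$ is a nonnegative supermartingale
with $S_0=1$. By \eqref{eq:density}, antisymmetry and \eqref{eq:DV},
\[
 1/h_n(\theta_0)=\exp\{R_n(\mu_n,\theta_0)-\KL(\mu_n|\pi)\}\le S_n .
\]
Ville's inequality $P(\sup_nS_n\ge1/\alpha)\le\alpha$ proves (i).

(ii) Put $W_\gamma:=\iint e^{X^\gamma}\dd\pi\,\dd\pi$. By Lemma~\ref{lem:mgf} and
Markov's inequality, $\max(W_1,W_{1+\epsilon_0})\le e^t$ with probability at least
$1-2e^{-t}$. Work on this event, let $\gamma=1+\epsilon_0$, and assume
$\KL(\nu|\pi)<\infty$. Applying \eqref{eq:DV} to $\mu_n\otimes\nu$ gives
\[
 \gamma R_n(\mu_n,\nu)+c_0D_n(\mu_n,\nu)-C_0\nu(\cE_n)-K
 \le\KL(\mu_n|\pi)+\KL(\nu|\pi)+t .
\]
By \eqref{eq:identity}, $R_n(\mu_n,\nu)\ge\KL(\mu_n|\pi)-\KL(\nu|\pi)$. Therefore
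\[
 \epsilon_0\KL(\mu_n|\pi)+c_0D_n(\mu_n,\nu)
 \le(2+\epsilon_0)\KL(\nu|\pi)+C_0\nu(\cE_n)+K+t ,
\]
which is \eqref{eq:oracle}.

(iii) Take $\nu\propto e^{-\cE_n}\pi$, so that $\nu(\cE_n)+\KL(\nu|\pi)=\Gamma_n$.
Integrating \eqref{eq:triangle} with respect to $\mu_n\otimes\nu$ and using
\eqref{eq:oracle},
\begin{equation}
 \mu_n(\cE_n)+\KL(\mu_n|\pi)\le CA(\Gamma_n+K+t).
 \label{eq:first-moment}
\end{equation}
Now fix $\eta$. Integrate \eqref{eq:triangle} with respect to $\mu_n(\dd\theta)$, and
then apply \eqref{eq:DV} in the variable $\theta$:
\begin{align*}
 \log h_n(\eta)+\frac{c_0}A\cE_n(\eta)
 &\le R_n(\eta,\mu_n)+c_0D_n(\eta,\mu_n)+c_0\mu_n(\cE_n)+\KL(\mu_n|\pi)\\
 &\le\log\int e^{X^1(\eta,\theta)}\pi(\dd\theta)
 +(C_0+c_0)\mu_n(\cE_n)+2\KL(\mu_n|\pi)+K .
\end{align*}
Exponentiate and integrate with respect to $\pi(\dd\eta)$. Then $W_1\le e^t$ and
\eqref{eq:first-moment} give \eqref{eq:exponential}.
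\end{proof}

\section{Proofs of Theorems~\ref{thm:bvm} and~\ref{thm:moments}}
\label{sec:proof-asymptotic}

\subsection{Local expansion of the kernel}

Assume [R]. Define
\[
 \Lambda(u):=u\T Z_n-\tfrac12|u|^2_{g_n},\qquad
 \hat z_i:=z_i\one\{M_n|z_i|\le1\}-\E_{i-1}\bigl[z_i\one\{M_n|z_i|\le1\}\bigr],
\]
and put $\hat Z_k:=\sum_{i\le k}\hat z_i$ and $Z^*:=\max_{k\le n}|\hat Z_k|$. Since
$\E_{i-1}z_i=0$ and $\E_{i-1}\xi_i\xi_i\T\preceq\Id$,
\begin{equation}
 |\hat z_i|\le\frac2{M_n},\qquad
 \sum_i\E_{i-1}|\hat z_i|^2\le\operatorname{tr}g_n,\qquad
 \sum_i\E_{i-1}|z_i-\hat z_i|^2\le\rho_n .
 \label{eq:zhat}
\end{equation}
By Lenglart's inequality, $Z^*=O_P(1)$ and $Z_n-\hat Z_n=o_P(1)$. In particular
$Z_n=O_P(1)$.

\begin{lemma}
\label{lem:local}
There are jointly measurable random variables $X(u,v)$, for $u,v\in\B_{M_n}$, such
that $\E e^{X(u,v)}\le1$ and $X(u,v)=o_P(1)$ for fixed $u,v$, with the following
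property. Put $\sigma^2:=|u|^2+|v|^2$, $\iota:=1+\|g_n\|$ and $r_n:=C\iota\rho_n$ for
a large absolute constant $C$. On $\{\rho_n\le1/4\}$, for all $u,v\in\B_{M_n}$,
\begin{equation}
 R_n(\theta_u,\theta_v)\le|u-v|Z^*-\tfrac14|u|^2_{g_n}+\tfrac12|v|^2_{g_n}
 +r_n\sigma^2+X(u,v).
 \label{eq:middle}
\end{equation}
If in addition $C\iota\sigma^2\le K_n$, then
\begin{equation}
 R_n(\theta_u,\theta_v)\le\Lambda(u)-\Lambda(v)+|u-v|\,|Z_n-\hat Z_n|
 +r_n\sigma^2+X(u,v).
 \label{eq:inner}
\end{equation}
\end{lemma}

\begin{proof}
The quantities $x_i$ and $\Delta_i$ are unchanged by a predictable invertible affine
transformation of $Y_i$ and of the model. We may therefore replace
$(Y_i,m_i(\theta_u),\Sigma_i(\theta_u))$ by
$(\xi_i,\tilde m_i(u),\tilde\Sigma_i(u))$. Evaluate all pairwise quantities at
$(\theta_u,\theta_v)$, and put
\[
 t_i:=(u-v)\T z_i,\qquad\hat t_i:=(u-v)\T\hat z_i,\qquad
 y_i:=\phi(\beta_ix_i)-\beta_i\hat t_i .
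\]
Then $|y_i|\le5$, so $e^{y_i}\le1+y_i+e^5y_i^2$. It follows that
\[
 X(u,v):=\sum_i\bigl(y_i-\E_{i-1}y_i-e^5\E_{i-1}y_i^2\bigr)
\]
satisfies $\E e^{X(u,v)}\le1$. By definition,
\begin{equation}
 R_n=\sum_i\beta_i\hat t_i+\sum_i\E_{i-1}y_i+e^5\sum_i\E_{i-1}y_i^2+X .
 \label{eq:decomposition}
\end{equation}

Work on $\{\rho_n\le1/4\}$. By (R2),
\begin{equation}
 \sum_i|\tilde m_i(u)|^2\le2\iota|u|^2 .
 \label{eq:msum}
\end{equation}
Moreover $|\delta_i|\le2\rho_n$, and the matrices $\tilde\Sigma_i(u)$,
$\tilde\Sigma_i(v)$ and $\bar\Sigma_i$ are within $\rho_n$ of the identity. Hence
$|\lambda_i-1|\le C\rho_n$, $|w_i-\delta_i|\le C\rho_n|\delta_i|$ and
$|w_i|\le C\rho_n$. Using (R2) again,
\[
 \sum_i|w_i-F_i(u-v)|^2\le C\iota\rho_n^2\sigma^2 .
\]
Write $x_i=w_i\T\xi_i+\bar x_i$, where
$\bar x_i:=-\frac12w_i\T\{\tilde m_i(u)+\tilde m_i(v)\}$. The preceding bounds and the
Cauchy--Schwarz inequality give
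\begin{equation}
 \sum_i\E_{i-1}(x_i-t_i)^2\le C\iota\rho_n^2\sigma^2,\qquad
 \sum_i\Bigl|\bar x_i+\tfrac12|F_iu|^2-\tfrac12|F_iv|^2\Bigr|
 \le C\iota\rho_n\sigma^2 .
 \label{eq:linear}
\end{equation}

Let $\chi(t):=t^2\min(1,|t|)$. By Lemma~\ref{lem:elementary}(a), both
$|\phi(\beta_ix_i)-\beta_ix_i|$ and its square are at most $\chi(x_i)$. Also
$\chi(x_i)\le8\chi(t_i)+8(x_i-t_i)^2$. Since $|u-v|\le2M_n$, the Lindeberg condition
in (R2) gives $\sum_i\E_{i-1}\chi(t_i)\le4\rho_n\sigma^2$. Thus
$\sum_i\E_{i-1}\chi(x_i)\le C\iota\rho_n\sigma^2$. Now
\[
 y_i=\{\phi(\beta_ix_i)-\beta_ix_i\}+\beta_i(x_i-t_i)+\beta_i(t_i-\hat t_i),
\]
and the last two terms have conditional means $\beta_i\bar x_i$ and $0$. By
\eqref{eq:zhat} and \eqref{eq:linear},
\begin{equation}
 \sum_i\E_{i-1}y_i^2+\sum_i|\E_{i-1}y_i-\beta_i\bar x_i|\le C\iota\rho_n\sigma^2 .
 \label{eq:y}
\end{equation}
For fixed $u,v$ the right side is $o_P(1)$, so $X(u,v)=o_P(1)$ by Lenglart's
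inequality. Substituting \eqref{eq:linear} and \eqref{eq:y} into
\eqref{eq:decomposition},
\[
 R_n\le\sum_i\beta_i\Bigl\{\hat t_i-\tfrac12|F_iu|^2+\tfrac12|F_iv|^2\Bigr\}
 +r_n\sigma^2+X .
\]
There is an index $k\in\{0,\dots,n\}$ with $\beta_i=1$ for $i\le k$ and $\beta_i=1/2$
for $k<i\le n$. Hence
$\sum_i\beta_i\hat t_i=\frac12(u-v)\T(\hat Z_k+\hat Z_n)\le|u-v|Z^*$, which proves
\eqref{eq:middle}. Finally, $D_n\le\sum_iq_i\le C\iota\sigma^2$ by \eqref{eq:msum}.
If this is at most $K_n$, then $k=n$, and \eqref{eq:inner} follows.
\end{proof}

\subsection{Asymptotic normality of the posterior}

\begin{proof}[Proof of Theorem~\ref{thm:bvm}]
We identify measures on $\Theta$ with their images in the coordinate $u$. On
$\B_{M_n}$ we have $\pi(\dd u)=p_n\varpi_n(u)\,\dd u$, where $p_n$ is $a_n^p$ times
the prior density at $\theta_0$, and $\varpi_n\to1$ uniformly. Let
$\cN_n:=\mathrm N(g_n^{-1}Z_n,g_n^{-1})$, whose density is proportional to
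$e^\Lambda$. Fix $M\ge1$ and put
\[
 T:=\int_{\B_M}e^\Lambda\varpi_n\,\dd v,\qquad
 \nu(\dd v):=T^{-1}e^{\Lambda(v)}\varpi_n(v)\one\{v\in\B_M\}\,\dd v .
\]
By (R1) and $Z_n=O_P(1)$, the variables $1/T$, $1/\cN_n(\B_M)$, the supremum of the
density of $\nu$, and the supremum of $|\Lambda|$ on any fixed ball are all $O_P(1)$.

We have $\KL(\nu|\pi)=\nu(\Lambda)-\log(p_nT)$. Hence \eqref{eq:master} with $f=0$
and Jensen's inequality give
\[
 e^{\KL(\nu|\mu_n)}\le\frac1{p_nT}\iint
 e^{R_n(\theta_u,\theta_v)+\Lambda(v)}\,\nu(\dd v)\,\pi(\dd u)=:A_1+A_2+A_3 .
\]
The three terms correspond to the regions $|u|\le M'$, $M'<|u|\le M_n$ and $|u|>M_n$,
where $M'>M$ is fixed.

\emph{The inner region.} Since $\E e^{X}\le1$ and $X(u,v)=o_P(1)$,
\[
 \E(e^{X(u,v)}-1)_+\le\E(1-e^{X(u,v)})_+\longrightarrow0 .
\]
By bounded convergence, the integral of $(e^X-1)_+$ over $\B_{M'}\times\B_M$ is
$o_P(1)$. As $K_n\to\infty$, \eqref{eq:inner} holds on this set with probability
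tending to one. Therefore
\[
 A_1\le\frac1T\int_{\R^p}e^{\Lambda(u)}\,\dd u+o_P(1)
 =\frac1{\cN_n(\B_M)}+o_P(1).
\]

\emph{The middle region.} Given $\epsilon>0$, choose $L$ so that, for large $n$, the
event on which
\[
 \max\{Z^*,|Z_n|,\|g_n\|,\|g_n^{-1}\|\}\le L,\qquad\rho_n\le1/4,\qquad r_n\le1/(8L)
\]
has probability at least $1-\epsilon$. On this event, \eqref{eq:middle} gives
\[
 A_2\le C(L,M)\int_{M'<|u|\le M_n}\int_{\B_M}
 e^{L|u|-|u|^2/(8L)}e^{X(u,v)}\,\dd v\,\dd u .
\]
The expectation of the right side is at most a constant times
$\int_{|u|>M'}e^{L|u|-|u|^2/(8L)}\dd u$. Hence
$\limsup_nP(A_2>\epsilon)\le2\epsilon$ when $M'$ is large enough.

\emph{The outer region.} Let $\cE_n=\sum_ie_i$ with $e_i$ from \eqref{eq:standard}.
Work on the intersection of $\{\rho_n\le1/4\}$ with the event in (R3), and let
$v\in\B_M$. Then $\Sigma_{i0}\preceq\frac43\Sigma_i(\theta_v)$ and
$\Sigma_i(\theta_v)\preceq2\Sigma_{i0}$. By \eqref{eq:msum} and
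Lemma~\ref{lem:elementary}(d), for $|u|>M_n$,
\[
 \cE_n(\theta_v)\le C\iota M^2,\qquad
 D_n(\theta_u,\theta_v)\ge\underline D_n/36-C\iota M^2 .
\]
With $X^1$ as in Lemma~\ref{lem:mgf}, it follows that
\[
 A_3\le O_P(1)\,a_n^{-p}e^{K_n-c_0\underline D_n/36}
 \int_\Theta\int_{\B_M}e^{X^1(\eta,\theta_v)}\,\dd v\,\pi(\dd\eta).
\]
The double integral has bounded expectation, so $A_3=o_P(1)$ by (R3).

Combining the three regions, for each fixed $M$,
\[
 \KL(\nu|\mu_n)\le-\log\cN_n(\B_M)+o_P(1).
\]
Also $\|\nu-\cN_n\|\le2\cN_n(\B_M^c)+o(1)$. By tightness,
$\limsup_nP\{\cN_n(\B_M^c)>\epsilon\}\to0$ as $M\to\infty$, for every $\epsilon>0$.
Pinsker's inequality completes the proof.
\end{proof}

\subsection{Localization and convergence of moments}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Constants may now depend on the model. By (U1), the $q_i$ are uniformly bounded, so
Lemma~\ref{lem:elementary}(c) gives
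$\Delta_i(\eta,\theta)\ge c|m_i(\eta)-m_i(\theta)|^2$. Together with \eqref{eq:ident}
and the Lipschitz bound on $m_i$, this shows that on $\Omega_n$,
\begin{equation}
 n|\eta-\theta_0|^2\le C\{D_n(\eta,\theta)+n|\theta-\theta_0|^2\}
 \qquad\text{for all }\eta,\theta .
 \label{eq:separation}
\end{equation}
We have $\|g_n\|\le C$, and letting $\theta\to\theta_0$ in \eqref{eq:ident} gives
$g_n\succeq c\,\Id$ on $\Omega_n$. This is (R1). Conditions (U1) and (U2) give (R2)
with a deterministic $\rho_n\to0$, since $|z_i|\le Cn^{-1/2}|\xi_i|$ and
$M_nn^{-1/2}\to0$. Taking $\theta=\theta_0$ in \eqref{eq:separation} gives (R3) with
$\underline D_n=c\log^2n$.

(i) By equicontinuity, $\Sigma_i(\theta_0)\preceq\frac32\Sigma_i(\theta)$ on a fixed
neighborhood of $\theta_0$. Hence \eqref{eq:standard} is at most
$C_1|\theta-\theta_0|^2$ on all of $\Theta$, and
$\cE_n(\theta):=C_1n|\theta-\theta_0|^2$ is a discrepancy. Restricting to the ball of
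radius $n^{-1/2}$ shows that $\Gamma_n\le C\log n$. By \eqref{eq:separation},
condition \eqref{eq:triangle} holds on $\Omega_n$ with a constant $A$. So, outside an
event of probability at most $2e^{-t}+P(\Omega_n^c)$, \eqref{eq:exponential} gives
\[
 \mu_n\{|\theta-\theta_0|\ge r\}\le\exp\{-c_2nr^2+C_2(\log n+t)\}
\]
for some $c_2>0$ and $C_2\ge1$. Take $t=c_2nr^2/(3C_2)$. If $\log n\le t$, the right
side is at most $e^{-t}$, which proves (i).

(ii) Since $\int|u|^2\dd\mu_n\le Cn$, the event $\Omega_n^c$ contributes a bounded
amount to every moment. Work on $\Omega_n$, with $n$ large. Let $\nu$ be the prior
conditioned on $\B_1$. It is deterministic, and $\KL(\nu|\pi)\le C-\log p_n$. For a
sufficiently small constant $\epsilon>0$ and $v\in\B_1$, \eqref{eq:middle} and
$g_n\succeq c\,\Id$ give
\[
 R_n(\theta_u,\theta_v)+\epsilon|u|^2\le C\{1+(Z^*)^2\}-\epsilon|u|^2+X(u,v),
 \qquad|u|\le M_n .
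\]
The definition of $X^1$ and \eqref{eq:separation} give
\[
 R_n(\theta_u,\theta_v)+\epsilon|u|^2\le C+K_n-\epsilon M_n^2+X^1(\theta_u,\theta_v),
 \qquad|u|>M_n .
\]
Apply \eqref{eq:master} with $f=\epsilon|u|^2$, and then Jensen's inequality. We obtain
\[
 \epsilon\int|u|^2\,\dd\mu_n\le C\{1+(Z^*)^2\}+\log W_n,
\]
where
\[
 W_n:=\int_{\B_{M_n}}\int e^{-\epsilon|u|^2+X(u,v)}\,\nu(\dd v)\,\dd u
 +p_n^{-1}e^{K_n-\epsilon M_n^2}\iint e^{X^1(\eta,\theta_v)}\,\nu(\dd v)\,\pi(\dd\eta).
\]
Since $M_n=\log n$ and $K_n=O(\log n)$, we have $\E W_n\le C$. Hence $(\log W_n)_+$ is
bounded in every $L^k$. By \eqref{eq:zhat}, the martingale $\hat Z$ has bounded
increments and bounded predictable variation. The Burkholder--Rosenthal inequality
shows that $Z^*$ is bounded in every $L^k$. This proves (ii).

(iii) Put $\bar u_n:=\sqrt n(\bar\theta_n-\theta_0)$. By the Cauchy--Schwarz
inequality, (ii) and Theorem~\ref{thm:bvm},
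\[
 |\bar u_n-g_n^{-1}Z_n|^2\le\|\mu_n-\cN_n\|\int|u|^2\,\dd(\mu_n+\cN_n)=o_P(1).
\]
The predictable covariance of $Z_n$ is now $g_n$, and (R2) contains the conditional
Lindeberg condition. The martingale central limit theorem gives
$Z_n\Rightarrow\mathrm N(0,g)$, so $\bar u_n\Rightarrow\mathrm N(0,g^{-1})$. Finally,
$|\bar u_n|^2\le\int|u|^2\dd\mu_n$, so $f(\bar u_n)$ is uniformly integrable by (ii).
\end{proof}

\section{Proofs of the remaining results}
\label{sec:proof-rest}

\begin{proof}[Proof of Corollary~\ref{cor:contraction}]
Suppose first that $q_i(\theta,\theta_0)\le\epsilon$. By [V], each of
$\Sigma_i(\theta)$ and $\Sigma_i(\theta_0)$ is at most $3/2$ times the other. The
squared norm of $m_i(\theta)-m_i(\theta_0)$ with respect to either inverse is then at
most $\frac54q_i(\theta,\theta_0)$. Parts (c) and (d) of Lemma~\ref{lem:elementary}
give, for $e_i$ in \eqref{eq:standard},
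\[
 e_i(\theta)\le\frac9{2\epsilon}\Delta_i(\theta,\theta_0),\qquad
 \Delta_i(\eta,\theta_0)\le36\Delta_i(\eta,\theta)
 +\frac{45}\epsilon\Delta_i(\theta,\theta_0).
\]
If $q_i(\theta,\theta_0)>\epsilon$, the same inequalities hold, because
$\Delta_i(\theta,\theta_0)\ge4\epsilon/9$, $e_i\le2$ and $\Delta_i\le4$. Thus
$\cE_n:=\frac9{2\epsilon}D_n(\cdot,\theta_0)$ is a discrepancy, and it satisfies
\eqref{eq:triangle} with $A=162/\epsilon$. The prior mass condition gives
$\Gamma_n\le\{1+9/(2\epsilon)\}r$. Now apply \eqref{eq:exponential} and Markov's
inequality for $\mu_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:failure}]
Let $S(\theta)$ be the $2\times3$ matrix $(\Id-2j\theta\T,\ j)$, where $j=j(\theta)$.
Using $\theta\T j=|\theta|^2$, one checks that $S\dot m=\Id$ and $Sk=0$. Hence
$S\Sigma=\dot m\T$. It follows that $\dot m\T\Sigma^{-1}=S$ and $g=S\dot m=\Id$. With
$\bar Y$ the sample mean,
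\[
 \Psi_n(\theta)=\Psi^0(\theta)-S(\theta)\bar Y,\qquad
 \Psi^0(\theta):=S(\theta)m(\theta)=(1-|\theta|^2)\theta-|\theta|^2J\theta .
\]
The difference $\Psi_n-\Psi^0$ and each of its derivatives are $O(n^{-1/2})$ in every
$L^k$, uniformly on $\Theta$. This gives [A1] of~\cite{Yano}, with precontrast
$\Psi^\vartheta(\theta)=S(\theta)\{m(\theta)-m(\vartheta)\}$.

Since $(1-r^2)^2+r^4\ge1/2$, we have $|\Psi^0(\theta)|\ge|\theta|/\sqrt2$. So every
root of $\Psi_n$ has norm at most $C|\bar Y|$. The derivative of $\Psi^0$ at zero is
the identity. When $|\bar Y|$ is small, $\theta\mapsto\theta-\Psi_n(\theta)$ is
therefore a contraction of a small fixed ball into itself. The root then exists, is
unique, and is consistent.

Put $\epsilon:=1/128$ and $\Upsilon(r):=r^2/2-r^4/4+\epsilon r$. With probability
tending to one, $\sup_\Theta|S\bar Y|+n^{-1}\sup_\Theta|V|\le\epsilon$. On this event,
for $r=|\theta|>0$,
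\[
 \{-n\Psi_n(\theta)+V(\theta)\}\T\theta/r\ge-n\Upsilon'(r).
\]
Fix a smooth $\psi\ge0$ on $[0,2]$ with $\psi(r)=r$ on $[0,1]$, $\psi'\ge0$ on
$[0,3/2]$ and $\psi(2)=0$. Define
\[
 f(\theta):=\int_0^{|\theta|}\psi(r)e^{n\Upsilon(r)/\tau}\,\dd r .
\]
This function is $C^2$ and has zero normal derivative on $\partial\Theta$. By It\^o's
formula and invariance, $\mu_n^{\mathrm{diff}}(\mathcal L_nf)=0$. With primes denoting
radial derivatives, $f'\ge0$ and
\[
 \mathcal L_nf\ge\frac\tau2\Bigl(f''+\frac{f'}r\Bigr)-\frac n2\Upsilon'f'
 \ge\frac\tau2\psi'e^{n\Upsilon/\tau}.
\]
Thus $\int\psi'e^{n\Upsilon/\tau}\,\dd\mu_n^{\mathrm{diff}}\le0$. On $[0,1]$ we have
$\psi'=1$ and $\Upsilon\ge0$. The derivative $\psi'$ can be negative only on $[3/2,2]$,
where $\Upsilon\le-9/64+2\epsilon=-1/8$. Hence
\[
 \mu_n^{\mathrm{diff}}\{|\theta|\le1\}\le\|\psi'\|_\infty\,e^{-n/(8\tau)} .\qedhere
\]
\end{proof}

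\end{document}
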